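\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\gl{\mathfrak{gl}}
\def\gln{\gl_n}
\def\glm{\gl_m}
\def\Unm{U(\gl_{n+m})}
\def\End{\operatorname{End}}
\def\res{\operatorname{res}}
\def\T{\mathcal T}
\def\V{\mathcal V}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cG{\mathcal G}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\one{\mathbf 1}
\def\hh{\tfrac h2}
\def\str#1{\langle #1\rangle}

\title[Duality for open elliptic chains]{$(\gl_n,\gl_m)$-duality for open elliptic spin chains and Olshanski homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a $(\gln,\glm)$-duality for open spin chains built from the elliptic dynamical $R$-matrix. An explicit isomorphism of the spaces of states exchanges evaluation and dynamical parameters, and identifies the two generating difference operators through an elliptic gamma kernel. The rational case gives a two-parameter family of identities in $\Unm$. The duality of Yangian Bethe algebras due to Feigin, Rybnikov and Uvarov is the leading term of this family at infinity.
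\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $a\in\Z_{\ge0}^n$ and $b\in\Z_{\ge0}^m$ have the same sum $k$, and let $S^{(m)}(a)[b]$ be the subspace of weight $b$ in $S^{a_1}\C^m\otimes\dots\otimes S^{a_n}\C^m$. A $(\gln,\glm)$-duality identifies the algebra of Hamiltonians (the Bethe algebra) of a model on $S^{(m)}(a)[b]$ with that of a model on $S^{(n)}(b)[a]$. In its strongest form it is an identity between the operators that generate these algebras. For the rational Gaudin model such an identity was found in \cite{MTV1}.

Feigin, Rybnikov and Uvarov considered the images $\overline D_n$, $\overline D_m$ of the generating difference operators of $Y(\gln)$, $Y(\glm)$ under the two Olshanski homomorphisms to $\Unm$. Their main result \cite[Theorem 3.2]{FRU} says that the antihomomorphism
\begin{equation}\label{FRU}
(v-n+1)(\tau-1)\mapsto v+n,\qquad v+m\mapsto (v-m+1)(\tau-1),
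\end{equation}
where $\tau$ shifts $v$ by one, takes $\overline D_n$ to $\overline D_m$. From it they obtained a self-dual rational model and, in a limit, the duality of the XXX chain and the trigonometric Gaudin model suggested by \cite{MTV2}. They also remarked that the duality should extend to elliptic models. In this paper we show that their theorem is a degeneration of the self-duality of an \emph{open elliptic} chain.

\subsection{} Let $[u]$ be the odd theta function. Our $\glm$ chain acts on $S^{(m)}(a)[b]$. It depends on a step $h$, evaluation parameters $\zeta\in\C^n$, dynamical parameters $\mu\in\C^m$ and a boundary parameter $\xi$. Its transfer matrices are the coefficients of a difference operator $D_m$ of order $m$ in a variable $u$. Exchanging $(n,a,\zeta)$ and $(m,b,\mu)$ gives an operator $D_n$, which we write in a variable $y$.

Choose a meromorphic function $G\neq0$ with $G(u+h)=[u]G(u)$, that is, an elliptic gamma function, and put $\cK_c(u,y)=\prod_{\pm,\pm}G(c\pm u\pm y)$. Our main result, Theorem \ref{main}, is the identity
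\begin{equation}\label{kernel}
\Psi\,\bigl(D_m\cdot \cK_{\xi+mh/2}\bigr)\,\Psi^{-1}=D_n\cdot \cK_{\xi+nh/2}.
\end{equation}
Here $\Psi:S^{(m)}(a)[b]\to S^{(n)}(b)[a]$ is an explicit isomorphism that does not depend on $\xi$. The identity holds for all $n,m,a,b$, under only the nonresonance conditions that we impose to define the two chains. It also holds for $[u]=\sin\pi u$ and for $[u]=u$.

\subsection{} For $[u]=u$ we lift \eqref{kernel} to an identity in $\Unm$ between the images of the two Olshanski homomorphisms, see Theorem \ref{main2}. It contains two free parameters $\eta,\eta'$. Its leading term as $\eta=\eta'\to\infty$ is exactly \cite[Theorem 3.2]{FRU}, with the transform \eqref{FRU}.

\subsection{} The proof starts from a description of the space of states in which evaluation and dynamical parameters play the same role. For vector representations we show that reflections in parameters of one kind commute with reflections in parameters of the other kind. The two chains therefore have common eigenvectors. We then characterize $D_m$ by linear conditions at the evaluation points, and show that these conditions imply the dual ones. Symmetric powers are reached by fusion.

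\subsection{} Several ingredients come from earlier work. The $R$-matrix is that of \cite{JMO}. Transfer matrices of open chains go back to \cite{Skl}, and diagonal boundary weights for this $R$-matrix were found in \cite{BFKZ}. We write the transfer matrices with complementary quantum minors in place of an inverse monodromy matrix, and prove directly all the properties that we use. The symmetry between the two kinds of parameters in the $R$-matrix recursion is known from elliptic Schubert calculus and 3d mirror symmetry \cite{RW,RSVZ}. The function $\cK_c$ is the kernel of the elliptic Fourier transform \cite{Sp}, whose action on scalar difference operators is studied in \cite{Ra}. Determining all transfer matrices from relations at the evaluation points is an idea used in \cite{MN}, and Lemma \ref{Q} is modelled on Wilson's bispectral involution \cite{Wi}. Section \ref{Sec5} uses the relation between the Olshanski homomorphism and the Drinfeld functor, cf.\ \cite{Ar,KN}.

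For closed XXZ chains an operator duality was proposed in \cite{MMRZZ}, and a duality of integrals of motion was obtained in the quantum toroidal setting in \cite{FJM}. A duality involving boundary equations for orthogonal dual pairs is studied in \cite{BK}. We know of no earlier duality theorem for open elliptic chains. Closed elliptic chains are not treated here.

\subsection{} Section \ref{Sec2} defines the chain and the map $\Psi$. Section \ref{Sec3} characterizes the generating operator for vector representations, and Section \ref{Sec4} proves the elliptic duality. In Section \ref{Sec5} we pass to $\Unm$, and in Section \ref{Sec6} we take the limit that gives the theorem of \cite{FRU}.

\section{Preliminaries}\label{Sec2}

\subsection{Theta functions}
Let $[u]$ be the odd Jacobi theta function with zero set $\Gamma=\Z+\varpi\Z$, so that $[u+1]=-[u]$ and $[u+\varpi]=-e^{-\pi i\varpi-2\pi iu}[u]$. We write
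\[
[u]_p=[u][u+h]\cdots[u+(p-1)h],\quad [u\pm v]=[u+v][u-v],\quad [u\pm v]_p=[u+v]_p[u-v]_p .
\]
For a sequence $x$, put $x_{il}=x_i-x_l$ and $\Delta(x)=\prod_{i<l}[x_{il}+h]$, and let $s_ix$ be $x$ with the entries $x_i,x_{i+1}$ transposed.

A meromorphic function has \emph{type} $(N,c)$ if it is $[u]^{N-1}[u+c]$ times an elliptic function. Types add under multiplication, and $[ru+c]$ has type $(r^2,rc)$ for $r\in\Z$. Let $\Theta_r$ be the space of even entire functions of type $(2r,0)$. It has dimension $r+1$. If $f\in\Theta_r$ vanishes at $v$ and $2v\notin\Gamma$, then $f\in[u\pm v]\Theta_{r-1}$.

We use the three-term Riemann relation in the following form. If $\phi(w,x)=[w_1+x_1+c][w_2+x_2+c+h]$, then
\begin{equation}\label{Riemann}
[h][x_{12}-w_{12}]\,\phi(w,x)-[w_{12}][x_{12}-h]\,\phi(w,s_1x)=[x_{12}][h-w_{12}]\,\phi(s_1w,x).
\end{equation}

The parameters $h,\xi,\zeta,\mu$ are called \emph{admissible} if $rh\notin\Gamma$ for all integers $r\ge1$, and none of the numbers $2\xi$, $\zeta_{il}$, $\mu_{il}$ with $i\ne l$ lies in $\Gamma+h\Z$. We assume this unless stated otherwise. \emph{Generic} means outside a countable union of proper analytic subsets.

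\subsection{The $R$-matrix and the map $\Psi$}
A \emph{string} is a set
\[
\str{u,p}=\{u-\hh,\ u-\tfrac{3h}2,\ \dots,\ u-(p-\tfrac12)h\},
\]
listed here from its highest element to its lowest. Let $X(\mu,b)$ be the set of orderings $x=(x_1,\dots,x_k)$ of $\bigcup_j\str{\mu_j,b_j}$ in which every string appears from lowest to highest. Let $F(\mu,b)$ be the space of functions on $X(\mu,b)$. Replacing each entry by the number of its string turns $x$ into a word in the letters $1,\dots,m$. This identifies $F(\mu,b)$ with $(\C^m)^{\otimes k}[b]$. The subspace $S^{(m)}(a)[b]$ consists of the functions on words that are symmetric in each of the consecutive blocks of $a_1,\dots,a_n$ places.

Define operators on $F(\mu,b)$ by
\begin{equation}\label{R}
(R_i(t)f)(x)=\frac{[h][x_{i,i+1}-t]}{[x_{i,i+1}]}f(x)+\frac{[t][x_{i,i+1}+h]}{[x_{i,i+1}]}f(s_ix).
\end{equation}
If $s_ix\notin X(\mu,b)$, then $x_{i,i+1}=-h$ and the right side is $[t+h]f(x)$. These are the face weights of type $A$, and by \cite{JMO} they satisfy
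\begin{equation}\label{YB}
\begin{gathered}
R_i(t)R_{i+1}(t+t')R_i(t')=R_{i+1}(t')R_i(t+t')R_{i+1}(t),\\
R_i(-t)R_i(t)=[h\pm t].
\end{gathered}
\end{equation}
For $z\in\C^k$ put $\cR_{z\to s_iz}=R_i(z_{i,i+1})/[z_{i,i+1}+h]$. For any rearrangement $z'$ of $z$, define $\cR_{z\to z'}$ as the product of these operators along a shortest chain of transpositions. By \eqref{YB} it does not depend on the chain.

Let $\V$ be the space of functions $\psi$ on $X(\zeta,a)\times X(\mu,b)$ such that, for all $i$,
\begin{multline}\label{E}
[x_{i,i+1}][z_{i,i+1}+h]\,\psi(s_iz,x)-[z_{i,i+1}][x_{i,i+1}+h]\,\psi(z,s_ix)\\
=[h][x_{i,i+1}-z_{i,i+1}]\,\psi(z,x).
\end{multline}
Undefined values occur only with zero coefficients. The relation says that
\[
[z_{i,i+1}+h]\,\psi(s_iz,\cdot)=R_i(z_{i,i+1})\psi(z,\cdot),
\]
and it is unchanged when $z$ and $x$ are exchanged. Let $z^0\in X(\zeta,a)$ and $x^0\in X(\mu,b)$ correspond to the nondecreasing words.

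\begin{lem}\label{model}
The map $\psi\mapsto\psi(z^0,\cdot)$ is an isomorphism $\V\to S^{(m)}(a)[b]$.
\end{lem}

\begin{proof}
By \eqref{R}, the kernel of $R_i(-h)$ consists of the functions on words symmetric in the places $i,i+1$. Hence $\psi(z^0,\cdot)\in S^{(m)}(a)[b]$. The map is injective because $\psi(z,\cdot)=\cR_{z^0\to z}\psi(z^0,\cdot)$.

Conversely, for $f\in S^{(m)}(a)[b]$ put $\psi(z,\cdot)=\cR_{z^0\to z}f$. If $z_i,z_{i+1}$ lie in different strings, then \eqref{E} follows from \eqref{YB}. Otherwise they occupy adjacent places $l,l+1$ in $z^0$, and $R_i(-h)\cR_{z^0\to z}f=\cR_{s_lz^0\to s_iz}R_l(-h)f=0$.
\end{proof}

By symmetry, $\psi\mapsto\psi(\cdot,x^0)$ identifies $\V$ with $S^{(n)}(b)[a]\subset F(\zeta,a)$. We obtain the isomorphism
\begin{equation}\label{Psi}
\Psi:S^{(m)}(a)[b]\to S^{(n)}(b)[a],\qquad(\Psi f)(z)=(\cR_{z^0\to z}f)(x^0).
\end{equation}

\subsection{The Bethe algebra of the open chain}
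The two boundaries are described by the following functions of $w,x\in\C^m$:
\[
\omega(w,x)=\Delta(x)\prod_{i=1}^m[w_i+x_i+\xi+ih],\qquad
\omega^*(w,x)=\frac{\prod_{i=1}^m[w_i-x_i+\xi+(m-i)h]}{\prod_{i<l}[x_{il}]}.
\]
Write $\one=(1,\dots,1)$. Define $\iota(w):F(\mu,b)\to F(\mu,b+\one)$ and $\iota^*(w):F(\mu,b+\one)\to F(\mu,b)$ by
\[
(\iota(w)f)(x',x)=\omega(w,x')f(x),\qquad (\iota^*(w)g)(x)=\sum_{x''}\omega^*(w,x'')\,g(x-h\one,x'').
\]
Here $x'$ is an ordering of the $m$ lowest elements of the strings $\str{\mu_j,b_j+1}$, and $\iota(w)f$ vanishes on sequences that begin otherwise. The sum is over the orderings $x''$ of the $m$ highest elements. Relation \eqref{Riemann} gives
\begin{equation}\label{iota}
\begin{split}
R_l(w_{l,l+1})\,\iota(w)&=[h-w_{l,l+1}]\,\iota(s_lw),\\
\iota^*(s_lw)\,R_{k+l}(w_{l,l+1})&=[h-w_{l,l+1}]\,\iota^*(w).
\end{split}
\end{equation}
For the second formula, note that $[w_2-x_1+c'+h][w_1-x_2+c']=\phi(w,x)$ when $c=c'-x_1-x_2$.

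For $z\in\C^k$ define an operator on $F(\mu,b)$ by
\[
Z(w)=\iota^*(w)\,L(w)\,\iota(w),\qquad L(w)=\prod_{l,i}\frac{[w_l-z_i+h]}{[w_l-z_i]}\ \cR_{(w,z)\to(z,w)}.
\]
Thus $L(w)$ is a product of $km$ factors $R(w_l-z_i)/[w_l-z_i]$. By \eqref{YB} and \eqref{iota}, $Z(w)$ is symmetric in $w$, and $R_i(z_{i,i+1})$ intertwines the operators $Z(w)$ for $z$ and for $s_iz$. In particular, for $z=z^0$ it preserves $S^{(m)}(a)[b]$, and so acts on $\V$.

\begin{lem}\label{type}
The function $Z(w)$ has type $(2,2\xi+mh)$ in each $w_l$.
\end{lem}

\begin{proof}
Expand a matrix entry by \eqref{R}, and in each term follow the entry of $x$ that stands in the same place as $w_l$. If a crossing changes this entry from $e$ to $e'$, possibly with $e'=e$, its weight has type $(0,e'-e)$ in $w_l$. These types telescope. The functions $\omega$ and $\omega^*$ contribute $(1,e_{\rm in}+\xi+lh)$ and $(1,-e_{\rm out}+\xi+(m-l)h)$.
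\end{proof}

From now on $q=m-p$. For $p=0,\dots,m$ define
\[
t_p(u)=Z(\str{u,p},\str{-u,q}),\qquad d_p(u)=\prod_{\substack{0\le s\le m\\ s\ne p}}[u_p\pm u_s],\qquad u_p=u+(\tfrac m2-p)h .
\]
The $t_p(u)$ are the \emph{transfer matrices}. The \emph{Bethe algebra} $\mathcal B_m\subset\End(S^{(m)}(a)[b])$ is generated by their values, for $z=z^0$. With $(\tau f)(u)=f(u+h)$, the generating operator is
\[
D_m=\frac{[h]^m}{[2\xi]_m}\prod_{i=1}^n[u\pm\zeta_i]\ \sum_{p=0}^m\frac{t_p(u)}{d_p(u)}\,\tau^{m/2-p}.
\]
We have $D_m\cdot\cK_{\xi+mh/2}=\T_m\,\cK_\xi$, where the \emph{symbol} $\T_m$ is
\begin{equation}\label{T}
\T_m(u,y)=\frac{[h]^m}{[2\xi]_m}\prod_{i=1}^n[u\pm\zeta_i]\ \sum_{p=0}^m\frac{t_p(u)}{d_p(u)}\,[\xi-u\pm y]_p\,[\xi+u\pm y]_q .
\end{equation}
For generic $u$, the $m+1$ functions of $y$ in this sum form a basis of $\Theta_m$, since their values at $y=\xi-u+lh$, $0\le l\le m$, form an invertible triangular matrix. So $\T_m$ determines $D_m$, and its values generate $\mathcal B_m$.

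\section{The generating operator for vector representations}\label{Sec3}

In this section $a=(1^k)$, $\zeta_i=z_i+h/2$, and the parameters are generic. Then $X(\zeta,a)$ consists of all orderings of the set $\mathbf z=\{z_1,\dots,z_k\}$, and we write $\V=\V(\mathbf z)$.

\subsection{The quantum determinant}

\begin{lem}\label{qdet}
The operator $t_m(u)$ is the scalar
\[
\frac{[h]_m}{[h]^m}\ \prod_{i=1}^k\frac{[u-z_i+\hh]}{[u-z_i-\hh]}\ \prod_{j=1}^m[u+\xi-\mu_j][u+\xi+\mu_j-b_jh].
\]
\end{lem}

\begin{proof}
Put $w_l=u-(l-\frac12)h$. Then $\omega(w,x')=\Delta(x')\prod_j[u+\xi+\mu_j-b_jh]$.

Consider a function killed by all $R_l(h)$ that act inside a block of $m$ consecutive places. By \eqref{R} it vanishes when the block has a repeated letter, and otherwise it is $\Delta$ of the block times a function of the other places. By \eqref{YB} this property is preserved when $z_i$ is moved through the block carrying $w$.

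To find the resulting factor, evaluate on a word $(j,j,j_2,\dots,j_m)$ in these $m+1$ places. Only the input word $(j,j_2,\dots,j_m,j)$ contributes. Let $e$ be the entry of the second $j$ and $e_l$ the entry of $j_l$. The weight in $L(w)$ is
\[
\frac{[w_1-z_i+h]}{[w_1-z_i]}\prod_{l=2}^m\frac{[e-e_l+h]}{[e-e_l]}
=\frac{[w_1-z_i+h]}{[w_1-z_i]}\cdot\frac{\Delta(e,e_2,\dots,e_m)}{\Delta(e-h,e_2,\dots,e_m)} .
\]
So $L(w)$ moves the factor $\Delta$ from the first $m$ places to the last $m$ places, and multiplies by the product over $i$ in the statement. It remains to check that
\[
\sum_{x}\prod_{i<l}\frac{[x_{il}+h]}{[x_{il}]}\prod_i[u+\hh+\xi-x_i+(m-2i)h]=\frac{[h]_m}{[h]^m}\prod_i[u-\hh+\xi-x_i],
\]
where the sum is over the orderings of $m$ variables. The left side is symmetric, hence entire. It has type $(1,\hh-u-\xi)$ in each $x_i$, so it is a multiple of the product on the right. At $x_i=-ih$ only one term survives, and it gives the constant.
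\end{proof}

\subsection{An interpolation formula}
For a sequence $w$, let $w^\alpha$ be $w$ with the entry $w_\alpha$ omitted. The next lemma is a form of the equality $\Lambda^{m+1}\C^m=0$.

\begin{lem}\label{Plucker}
Let $b$ be the $j$-th unit vector, so that $F(\mu,b)=\C$, and put $e=\mu_j-h/2$. Let $w=(w_0,\dots,w_m)$ be generic. If a function $\Phi$ on $\{\text{orderings of }w\}\times X(\mu,b+\one)$ satisfies \eqref{E}, then
\[
\sum_{\alpha=0}^m\frac{[w_\alpha-e+\xi]}{\prod_{\beta\ne\alpha}[w_{\beta\alpha}]}\cdot\frac{\iota^*(w^\alpha)\,\Phi((w_\alpha,w^\alpha),\cdot)}{\Delta(w^\alpha)}=0 .
\]
\end{lem}

\begin{proof}
By \eqref{iota} the second fraction does not depend on the ordering of $w^\alpha$. So the sum does not depend on the ordering of $w$. For each ordering write it as $\sum_xc(w,x)\Phi(w,x)$. The covectors $c(w,\cdot)$ for different orderings are related by the operators $\cR$. By \eqref{R}, if $c(\cdot,x)=0$ for all orderings, then $c(\cdot,s_ix)=0$ whenever $s_ix\in X(\mu,b+\one)$. It is therefore enough to treat one word, and we take $\Phi(w,\cdot)$ to be the delta function of a word ending in $j,j$.

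When $w_\alpha$ is moved to the first place, the letter $j$ can arrive there only if $\alpha=m-1$ or $\alpha=m$. For $\alpha=m-1$ every crossing must use the second term of \eqref{R}. Up to a factor independent of $w_{m-1}$ and $w_m$, the contribution is
\[
\frac{[w_{m-1}-e+\xi]\,[w_m-e+\xi]}{[w_m-w_{m-1}]\ \prod_{l\le m-2}[w_l-w_{m-1}+h][w_l-w_m+h]} .
\]
Transposing $w_{m-1}$ and $w_m$ fixes our delta function, so the contribution of $\alpha=m$ is the same expression with these variables exchanged. The two cancel.
\end{proof}

Let $v=z_i$, and let $\mathbf z'$ be $\mathbf z$ with $v$ replaced by a number $w$. Define isomorphisms $K^\mp_{v\to w}:\V(\mathbf z)\to\V(\mathbf z')$ by
\begin{equation}\label{K}
\begin{split}
(K^-_{v\to w}\psi)((w,z''),x)&=\frac{[w+x_1+\xi]}{[v+x_1+\xi]}\,\psi((v,z''),x),\\
(K^+_{v\to w}\psi)((z'',w),x)&=\frac{[v-x_k+\xi]}{[w-x_k+\xi]}\,\psi((z'',v),x).
\end{split}
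\end{equation}
Here $z''$ is an ordering of $\mathbf z\setminus\{v\}$. Its choice does not matter, because each factor commutes with the $R$-matrices acting in the other $k-1$ places. Put
\[
H_i(w)=(K^+_{v\to w})^{-1}K^-_{v\to w},\qquad \rho(w)=\prod_{l\ne i}\frac{[w-z_l+h]}{[w-z_l]} .
\]
The product $\rho(w)H_i(w)$ has poles only at $w\in z_l+\Gamma$, $l\ne i$.

\begin{lem}\label{interp}
There is a symmetric operator-valued function $Y$ of $m-1$ variables, with poles only where a variable lies in $z_l+\Gamma$ for some $l\ne i$, such that
\[
Z(w)=\sum_{\alpha=1}^m\frac{[w_\alpha-v+h]}{[w_\alpha-v]}\prod_{\beta\ne\alpha}\frac{[w_{\alpha\beta}+h]}{[w_{\alpha\beta}]}\ \rho(w_\alpha)H_i(w_\alpha)\,Y(w^\alpha).
\]
\end{lem}

\begin{proof}
Let $\psi\in\V(\mathbf z)$. By \eqref{iota} there is a solution $\Phi$ of \eqref{E} in $k+m$ places with
\[
\Phi((w,z),\cdot)=\Delta(w)\iota(w)\psi(z,\cdot)
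\]
for all orderings of $w$ and of $\mathbf z$. Put $w_0=v$. For $0\le\alpha\le m$ define
\[
\psi_\alpha(z',\cdot)=\Delta(w')^{-1}\iota^*(w')\Phi((z',w'),\cdot),
\]
where $w'$ is any ordering of $\{w_0,\dots,w_m\}\setminus\{w_\alpha\}$ and $z'$ orders the remaining parameters. Fix the first $k-1$ places and apply Lemma \ref{Plucker} to the last $m+1$. This gives
\begin{equation}\label{sum}
\sum_{\alpha=0}^m\ \frac{(K^+_{v\to w_\alpha})^{-1}\psi_\alpha}{\prod_{0\le\beta\le m,\ \beta\ne\alpha}[w_{\beta\alpha}]}=0.
\end{equation}
By definition, $Z(w)\psi=\prod_{l=1}^m\bigl(\rho(w_l)[w_l-v+h]/[w_l-v]\bigr)\,\psi_0$.

For $\alpha\ge1$ let $w^\alpha$ be $(w_1,\dots,w_m)$ without $w_\alpha$. We compute $\psi_\alpha((w_\alpha,z''),\cdot)$ with the operator $\cR$ that takes $(w_\alpha,w^\alpha,v,z'')$ to $(w_\alpha,z'',w^\alpha,v)$. This operator does not depend on $w_\alpha$ and does not act in the first place. The variable $w_\alpha$ enters $\iota(w_\alpha,w^\alpha)$ only through the factor attached to that place, which after the shift in $\iota^*$ is $[w_\alpha+x_1+\xi]$. Hence
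\[
\psi_\alpha=\prod_{1\le\beta\le m,\ \beta\ne\alpha}\frac{[w_{\alpha\beta}+h]}{[w_\beta-v+h]}\ K^-_{v\to w_\alpha}\widehat Y(w^\alpha)\psi,
\]
where $\widehat Y(w^\alpha)$ acts on $\psi((v,z''),\cdot)$ as $\iota^*(w^\alpha,v)\,\cR\,\iota(v,w^\alpha)$. The function $\widehat Y$ is symmetric because $\psi_\alpha$ is. Substitute this in \eqref{sum} and put $Y(w^\alpha)=(-1)^{m-1}\prod_{\beta\ne0,\alpha}\rho(w_\beta)\,\widehat Y(w^\alpha)$.
\end{proof}

\subsection{Linear conditions on the symbol}
Define the \emph{scattering operators}
\[
\mathsf H_i=\kappa_i\,H_i(-z_i),\qquad\kappa_i=\prod_{l\ne i}\frac{[z_i-h\pm z_l]}{[z_i+h\pm z_l]}.
\]
Up to the scalar $\kappa_i$, the operator $\mathsf H_i$ carries the $i$-th site to the left end, reflects it, carries it to the right end, reflects it again and brings it back.

\begin{prop}\label{cond}
We have $\T_m\in\Theta_k\otimes\Theta_m\otimes\End\V$. Moreover,
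\begin{equation}\label{bd}
\T_m(u,u+\xi)=\prod_{i=1}^k[u+\hh\pm z_i]\ \prod_{j=1}^m[u+\xi-\mu_j][u+\xi+\mu_j-b_jh],
\end{equation}
and for $i=1,\dots,k$,
\begin{equation}\label{A}
[\xi-\hh-z_i\pm y]\ \T_m(z_i-\hh,y)=[\xi-\hh+z_i\pm y]\ \mathsf H_i\,\T_m(z_i+\hh,y).
\end{equation}
\end{prop}

\begin{proof}
At $y=u+\xi$ only the term $p=m$ of \eqref{T} survives, and Lemma \ref{qdet} gives \eqref{bd}.

Fix $v=z_i$ and substitute the two strings in Lemma \ref{interp}. A term vanishes unless $w_\alpha$ is the highest element of its string. So the function $\bar t_p(u)=[u\pm(v+\hh)]\,t_p(u)$ equals $g_{p,q}(u)+g_{q,p}(-u)$, where $g_{0,m}=0$ and
\[
g_{p,q}(u)=\frac{[ph][2u+qh]}{[h][2u]}\,[u+\hh\pm v]\ (\rho H_i)(u-\hh)\ Y(\str{u-h,p-1},\str{-u,q}).
\]
Thus $\bar t_p$ is regular where an element of a string meets $v+\Gamma$. As $i$ is arbitrary, $\prod_l[u\pm\zeta_l]\,t_p(u)$ is entire.

For $q\ge1$ put $Y_p=Y(\str{v-\hh,p},\str{-v-\hh,q-1})$. Then $\bar t_0(v+\hh)=\bar t_m(v-\hh)=0$ and
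\begin{align*}
\bar t_{p+1}(v+\hh)&=[(p+1)h]\,[2v+qh]\ \rho(v)\,Y_p,\\
\bar t_p(v-\hh)&=[qh]\,[(p+1)h-2v]\ \rho(-v)H_i(-v)\,Y_p .
\end{align*}
Directly from the definitions,
\[
\frac{d_p(v-\hh)}{d_{p+1}(v+\hh)}=\frac{[qh][(p+1)h-2v]}{[(p+1)h][2v+qh]},\qquad
\frac{\rho(-v)}{\rho(v)}\prod_{l\ne i}\frac{[v-\hh\pm\zeta_l]}{[v+\hh\pm\zeta_l]}=\kappa_i .
\]
So the $p$-th term on the left of \eqref{A} equals the $(p+1)$-st term on the right. This proves \eqref{A}.

The function $\T_m$ is even in $u$, because $u\mapsto-u$ exchanges the terms $p$ and $q$. By Lemma \ref{type}, $t_p$ has type $(2m,2(p-q)\xi)$. The factor containing $y$ has type $(2m,-(p-q)(2\xi+(m-1)h))$, and $d_p$ has type $(4m,-(p-q)(m-1)h)$. Hence $\T_m$ has type $(2k,0)$ in $u$.

It remains to remove the poles that come from $d_p$. Consider the functions of two variables
\[
f_p(u,u')=\frac{Z(\str{u,p},\str{u',q})\ [\xi+u'\pm y]_p\,[\xi+u\pm y]_q}{d_p((u-u')/2)} .
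\]
Along $u-u'=(p+s-m)h$, where $p\ne s$, the numerators of $f_p$ and $f_s$ coincide, and the reciprocals of their denominators have opposite residues. So $\sum_pf_p$ has no pole there. All $f_p$ have the same type $(m,2m\xi+mu'+\binom m2h)$ in $u$, so there are no poles along the translates of these lines by $\Gamma$ either. Now put $u'=-u$.
\end{proof}

Putting $y=z_i+\hh+\xi$ in \eqref{A} and using \eqref{bd}, we see that $\mathsf H_i\in\mathcal B_m$. Conversely, the scattering operators determine the symbol.

\begin{lem}\label{unique}
Fix generic $z,\xi$ and $r\ge0$. Let $\mathsf H_1,\dots,\mathsf H_k$ be any operators on a finite-dimensional space $W$ that depend on $h$ and have limits as $h\to0$. For small $h$, if $f\in\Theta_k\otimes\Theta_r\otimes W$ satisfies \eqref{A} and $f(u,u+\xi)=0$, then $f=0$.
\end{lem}

\begin{proof}
Injectivity of a linear map on a finite-dimensional space is an open condition, so we may take $h=0$. The operator $[\xi-z_i\pm y]-[\xi+z_i\pm y]\mathsf H_i$ is invertible at $y=\xi+z_i$, hence for generic $y$. So $f(z_i,y)=0$ for all $i$, and $f=g(y)\prod_i[u\pm z_i]$. The last condition gives $g=0$.
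\end{proof}

\section{The duality for elliptic chains}\label{Sec4}

Let $\T_n$ and $\mathcal B_n$ be obtained from $\T_m$ and $\mathcal B_m$ by exchanging $(n,a,\zeta)$ and $(m,b,\mu)$, with the same $h$ and $\xi$. The subscripts $m,n$ label the two chains, also when $m=n$.

\begin{thm}\label{main}
For all admissible parameters, the map \eqref{Psi} satisfies
\begin{equation}\label{duality}
\Psi\,\T_m(u,y)\,\Psi^{-1}=\T_n(y,u).
\end{equation}
The algebras $\mathcal B_m$ and $\mathcal B_n$ are commutative, and $\Psi\mathcal B_m\Psi^{-1}=\mathcal B_n$. The same holds for $[u]=\sin\pi u$, $\Gamma=\Z$, and for $[u]=u$, $\Gamma=\{0\}$.
\end{thm}

In particular, $\T_m$ always lies in $\Theta_n\otimes\Theta_m\otimes\End(S^{(m)}(a)[b])$. The theorem consists of identities between meromorphic functions, so it suffices to prove it for generic parameters. Both sides of \eqref{duality} are homogeneous of degree $2n+2m$ under rescaling of $[u]$, so the trigonometric and rational cases are limits of the elliptic one.

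\subsection{Commuting reflections}
In this subsection and the next, $a=b=(1^k)$ with $k\ge1$, $\zeta_i=z_i+h/2$ and $\mu_j=x_j+h/2$. We regard both chains as acting on $\V$. Let $\mathsf H'_j$ be the scattering operators of the second chain.

\begin{prop}\label{commute}
We have $\mathsf H_i\mathsf H'_j=\mathsf H'_j\mathsf H_i$ for all $i,j$.
\end{prop}

\begin{proof}
Let $v\in\mathbf z$. We show that both maps $K^\pm_{v\to-v}$ commute with both of the analogous maps for an element of the set $\{x_1,\dots,x_k\}$. Reversing the sequences $z,x$ and changing all their signs preserves \eqref{E}. It exchanges $K^-$ and $K^+$, since $[\xi-x_k\pm v]$ is even in $v$. So it is enough to treat $K^-_{v\to-v}$.

Consider functions on the set of all orderings $z$ of $\mathbf z$ and of $(\mathbf z\setminus\{v\})\cup\{-v\}$. The operators $R_l(t)$ act on them by \eqref{R}, with $z$ in place of $x$. Let $\cE$ be the subspace defined by $f(v,z'')=f(-v,z'')$. For a fixed ordering $x$, the restriction $\psi\mapsto\psi(\cdot,x)$ identifies the graph of $K^-_{v\to-v}$ with the space $\cG_k(x)$, where $\cG_s(x_1,\dots,x_s)$ is defined by the conditions
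\[
R_1(x_{1j})R_2(x_{2j})\cdots R_{j-1}(x_{j-1,j})f\in[z_1+x_j+\xi]\,\cE,\qquad j=1,\dots,s.
\]
By \eqref{K}, the following two statements say that the maps in $x$ take graph to graph, as required:
\begin{enumerate}
\item the space $[z_1+x_1+\xi]^{-1}\cG_k$ does not depend on $x_1$;
\item the space $[z_s-x_s-\xi]\,\cG_s$ does not depend on $x_s$.
\end{enumerate}
To prove them we shift $x$ and assume $\xi=0$.

In (1), the operators $R_l$ with $l\ge2$ preserve $\cE$ and commute with functions of $z_1$, so it suffices to take $k=2$. Put $f=[z_1+x_1]g$. As $\cE$ is stable under multiplication by functions of $z_2$, the conditions become $g\in\cE$ and
\[
\frac{[z_{12}+h]}{[z_{12}][z_1+x_2]}\,g(s_1z)+\frac{[h][z_{12}-x_{12}][z_1+x_1]}{[z_{12}][x_{12}][z_1+x_2][z_2+x_1]}\,g(z)\in\cE .
\]
The second coefficient is elliptic in $z_1$, with simple poles at $z_2$ and $-x_2$. Its residue at $z_2$ does not depend on $x_1$. A change of $x_1$ therefore adds to it a function of $z_2$ alone, which does not affect the condition.

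We prove (2) by induction on $s$. For $s=1$ we have $[z_1\pm x_1]\cE=\cE$. For $s\ge2$, the condition $f\in\cG_s$ means that
\[
f\in\cG_{s-1}(x_1,\dots,x_{s-1}),\qquad R_{s-1}(x_{s-1,s})f\in\cG_{s-1}(x_1,\dots,x_{s-2},x_s).
\]
By induction, $\mathcal W=[z_{s-1}-t]\,\cG_{s-1}(x_1,\dots,x_{s-2},t)$ does not depend on $t$. It is stable under multiplication by functions of $z_s$. Rename the indices $s-1,s$ as $1,2$ and put $g=[z_1-x_1][z_2-x_2]f$. The conditions become $g\in\mathcal W$ and
\[
\frac{[z_{12}+h]}{[z_{12}]}\,g(s_1z)+\frac{[h][z_{12}-x_{12}][z_1-x_2][z_2-x_1]}{[z_{12}][x_{12}][z_1-x_1][z_2-x_2]}\,g(z)\in\mathcal W .
\]
The second coefficient is elliptic in $z_1$, with simple poles at $z_2$ and $x_1$, and its residue at $z_2$ does not depend on $x_2$. We conclude as before.
\end{proof}

\subsection{The duality for vector representations}
Both $\T_m(u,y)$ and $\T_n(y,u)$ are even in each variable. By \eqref{bd}, both satisfy
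\begin{equation}\label{bd2}
T(u,u+\xi)=\prod_i[u+\hh\pm z_i]\ \prod_j[u+\xi-\hh\pm x_j].
\end{equation}
For $e\in\C^k$, let $(A_e)$ denote the system \eqref{A} for a scalar function $T(u,y)$, with $e_i$ in place of $\mathsf H_i$. Define $\Lambda_j(e):\Theta_{k-1}\to\C^k$ by
\[
\Lambda_j(e)Q=\Bigl([\xi-z_i\pm x_j]\,Q(z_i-\hh)-e_i\,[\xi+z_i\pm x_j]\,Q(z_i+\hh)\Bigr)_{i=1}^k .
\]
Let $(A'_e)$ and $\Lambda'_i(e)$ be obtained by exchanging $(u,z)$ and $(y,x)$.

\begin{lem}\label{Q}
Let $T\in\Theta_k\otimes\Theta_k$ satisfy \eqref{bd2} and $(A_e)$. For $t=\pm x_j$ we have
\[
T(u,t+\hh)=[\xi-\hh-t\pm u]\,Q_t(u),\qquad Q_t\in\ker\Lambda_j(e),
\]
and
\begin{equation}\label{Qvalue}
Q_t(\xi+t+\hh)=-\frac{[h]}{[2\xi]}\prod_i[\xi+t\pm z_i]\prod_{l\ne j}[t+h\pm x_l]\ne0 .
\end{equation}
The function $T$ satisfies $(A'_{e'})$ if and only if $Q_{-x_j}=e'_jQ_{x_j}$ for all $j$.
\end{lem}

\begin{proof}
By \eqref{bd2}, $T(u,t+\hh)$ vanishes at $u=t+\hh-\xi$, which gives the factorization. Put $y=t+\hh$ in $(A_e)$ and cancel $[\xi-t\pm z_i][\xi-h-t\pm z_i]$. What remains is $\Lambda_j(e)Q_t=0$, for either sign of $t$. Formula \eqref{Qvalue} is \eqref{bd2} at $u=-\xi-t-\hh$. The last statement follows from the factorization, since $T(u,x_j-\hh)=T(u,-x_j+\hh)$.
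\end{proof}

\begin{prop}\label{vector}
Theorem \ref{main} holds for $a=b=(1^k)$.
\end{prop}

\begin{proof}
Fix generic $z,x,\xi$. It suffices to consider small generic $h$. At $h=0$ relation \eqref{E} reads $\psi(s_iz,x)=\psi(z,s_ix)$. So $\V$ has a basis indexed by the matchings $z_i\leftrightarrow x_{\sigma(i)}$, $\sigma\in S_k$. In this basis $\mathsf H_i$ and $\mathsf H'_j$ are diagonal, with eigenvalues
\[
\varepsilon_i=\frac{[\xi-z_i\pm x_j]}{[\xi+z_i\pm x_j]},\qquad
\varepsilon'_j=\frac{[\xi-x_j\pm z_i]}{[\xi+x_j\pm z_i]},\qquad j=\sigma(i).
\]
Each of the two families has a linear combination with simple spectrum, and this persists for small $h$. By Proposition \ref{commute}, all $\mathsf H_i$ and $\mathsf H'_j$ then have a common eigenbasis. Apply Lemma \ref{unique} to the commutator of $\T_m$ with a projection onto a basis vector. It shows that $\T_m$ is diagonal in this basis. The same holds for $\T_n$.

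Take the eigenvector that corresponds to $\sigma$. Let $e$, $e'$, $T$, $T'$ be the eigenvalues of $\mathsf H$, $\mathsf H'$, $\T_m(u,y)$, $\T_n(y,u)$ on it. Then $T$ satisfies $(A_e)$, $T'$ satisfies $(A'_{e'})$, and $e\to\varepsilon$, $e'\to\varepsilon'$ as $h\to0$. We must show that $T=T'$.

Let $j=\sigma(i)$. At $h=0$ the kernel of $\Lambda_j(\varepsilon)$ is the line spanned by $\prod_{l\ne i}[u\pm z_l]$. For small $h$ the kernel of $\Lambda_j(e)$ is nonzero by Lemma \ref{Q}, so it is a line that tends to this one. Hence $Q_{-x_j}=\tilde e_jQ_{x_j}$ for some number $\tilde e_j$, and \eqref{Qvalue} gives $\tilde e_j\to\varepsilon'_j$. Thus $T$ satisfies $(A'_{\tilde e})$.

Now apply Lemma \ref{Q} to $T$ and $T'$ with the roles of the variables exchanged. It shows that $\tilde e$ and $e'$ both solve the system
\[
\det\Lambda'_i(c)=0,\qquad i=1,\dots,k,
\]
for $c\in\C^k$. At $h=0$ the $i$-th determinant is a nonzero multiple of
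\[
\prod_j\bigl([\xi-x_j\pm z_i]-c_j[\xi+x_j\pm z_i]\bigr).
\]
At $c=\varepsilon'$ only the factor $j=\sigma(i)$ vanishes, so the Jacobian matrix of the system is invertible there. By the implicit function theorem, $\tilde e=e'$ for small $h$. Lemma \ref{unique}, again with the variables exchanged, gives $T-T'=0$.
\end{proof}

\subsection{Fusion}
Put
\[
\cS_m(u,y)=\frac{\T_m(u,y)}{\prod_{i=1}^n[u\pm\zeta_i]\prod_{j=1}^m[y\pm\mu_j]},
\]
and define $\cS_n$ in the same way. Then \eqref{duality} is equivalent to $\Psi\cS_m(u,y)=\cS_n(y,u)\Psi$. The operator $\cS_m$ is defined on all of $F(\mu,b)$ for any $z\in\C^k$, and depends on $(\zeta,a)$ only through the choice $z=z^0$. If $k=0$, then $\cS_m=1$ by Proposition \ref{cond}, and the theorem follows. Let $k\ge1$.

Let $F^\circ$ be the space of functions on all orderings of $k$ numbers $x_1,\dots,x_k$, and let $\T^\circ$, $\cS^\circ$ be the operators on $F^\circ$ for $b=(1^k)$. We specialize $(x_1,\dots,x_k)$ to $x^0\in X(\mu,b)$. The operators \eqref{R} on $F^\circ$ are regular there, and the restriction $\res:F^\circ\to F(\mu,b)$ commutes with them. Hence it commutes with the $\mathsf H_i$.

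\begin{lem}\label{fusion}
For generic $\mu,h,\xi$, the function $\T^\circ$ is regular at $x=x^0$ for all $z,u,y$, and $\res\circ\,\cS^\circ=\cS_m\circ\res$.
\end{lem}

\begin{proof}
Fix generic $z,\mu,\xi$, and let $x=x^0$ vary with $h$. The entries of the $\mathsf H_i$ on $F^\circ$ have limits as $h\to0$, because $[h]/[rh]\to1/r$. By Lemma \ref{unique}, for small $h\ne0$ the linear system \eqref{bd}, \eqref{A} has injective homogeneous part at $x=x^0$. Its coefficients are holomorphic in the parameters, and $\T^\circ$ solves it at generic nearby points. By Cramer's rule, $\T^\circ$ is holomorphic near this point.

By Proposition \ref{cond}, the polar divisors of $\T^\circ$ do not involve $z,u,y$. For generic $\mu,h,\xi$, the only ones that can contain $x^0$ are the hyperplanes $x_i-x_l=rh$ given by two elements of one string. They contain the point just considered, so they are not polar.

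Finally, the functions
\[
\prod_{j=1}^m[y\pm\mu_j]\ \res\circ\,\T^\circ\qquad\text{and}\qquad\prod_{i=1}^k[y\pm(x^0_i+\hh)]\ \T_m\circ\res
\]
both satisfy \eqref{A}. They agree at $y=u+\xi$, by \eqref{bd} and the telescoping product
\[
\prod_i\frac{[y+x^0_i-\hh]}{[y+x^0_i+\hh]}=\prod_j\frac{[y+\mu_j-b_jh]}{[y+\mu_j]}.
\]
By Lemma \ref{unique} they are equal for small $h$, and hence identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem holds for the pair $(a,(1^k))$, and let $\Psi^\circ$ be the corresponding map \eqref{Psi}. Then $\Psi^\circ\cS^\circ(u,y)=\cS_n(y,u)\Psi^\circ$ on $S^{(k)}(a)[(1^k)]$. Specialize $x$ to $x^0$. By \eqref{Psi}, the map $\Psi^\circ$ is regular there and equals $\Psi\circ\res$. Lemma \ref{fusion} gives
\[
\Psi\,\cS_m(u,y)\circ\res=\cS_n(y,u)\,\Psi\circ\res .
\]
The map $\res:S^{(k)}(a)[(1^k)]\to S^{(m)}(a)[b]$ is onto. Indeed, a block-symmetric function on words lifts to all orderings by replacing each entry with the number of its string. So \eqref{duality} holds for $(a,b)$, and commutativity passes from $\cS^\circ$ to $\cS_m$.

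Starting from Proposition \ref{vector}, this proves the theorem for all pairs $((1^k),b)$. The statement is symmetric in the two chains, so it holds for all pairs $(a,(1^k))$. The same step then gives all pairs $(a,b)$.
\end{proof}

\section{The duality in $\Unm$}\label{Sec5}

\subsection{Olshanski homomorphism}
From now on $[u]=u$ and $h=1$. Write the matrix of generators of $\gl_{n+m}$ as
$(e_{ij})=\left(\begin{smallmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{smallmatrix}\right)$,
with $\mathsf A$ of size $n\times n$. Put
\[
\mathsf T(v)=\bigl(v+\mathsf D-\mathsf C(v+\mathsf A)^{-1}\mathsf B\bigr)^t .
\]
The Olshanski homomorphism $Y(\glm)\to\Unm$, denoted $ev_{n+m}\circ\psi_m$ in \cite{FRU}, sends the matrix $(t_{ij}(v))$ to $v^{-1}\mathsf T(v)^t$, see \cite[Section 1.11]{Mol}. Let $c(v)$ be the Capelli polynomial of the block $\gln$. Its coefficients are central in $U(\gln)$, and it acts on a highest vector of weight $\nu$ by $\prod_i(v+\nu_i+n+1-i)$.

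Fix $\eta,\eta'\in\C$ with $2\eta+2\eta'\notin\Z$, and put
\[
\xi=-\eta-\eta',\qquad \mathsf K(v)=v-2\eta'+m-\mathsf D^t .
\]
Let $\epsilon\in(\C^m)^{\otimes m}$ be a skew-symmetric vector and $\epsilon^*$ a skew-symmetric covector with $\epsilon^*\epsilon=m!$. Define
\begin{equation}\label{Zuniv}
\mathsf Z(w)=\epsilon^*\,\mathsf K_m(v_m)\cdots\mathsf K_1(v_1)\ \mathsf T_1(v_1)\cdots\mathsf T_m(v_m)\,\epsilon,\qquad v_l=w_l-\eta,
\end{equation}
where the subscripts indicate tensor factors. Let $\mathbf T_{n,m}(u,y;\eta,\eta')$ be given by \eqref{T}, with $\mathsf Z$ in place of $Z$ and with
\[
(-1)^nc(u-\eta-\tfrac12)\,c(-u-\eta-\tfrac12)
\]
in place of $\prod_i[u\pm\zeta_i]$. It is a polynomial in $y^2$ and a Laurent series in $u^{-1}$. Its coefficients lie in $\Unm$ and commute with $\gln\oplus\glm$.

The second Olshanski homomorphism is obtained by exchanging $n$ and $m$ and applying the automorphism $\vartheta(e_{ij})=-e_{n+m+1-j,\,n+m+1-i}$.

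\subsection{The duality}

\begin{thm}\label{main2}
The series $\mathbf T_{n,m}$ is a polynomial in $u^2$ and $y^2$ with commuting coefficients, and
\[
\mathbf T_{n,m}(u,y;\eta,\eta')=\vartheta\bigl(\mathbf T_{m,n}(y,u;\eta',\eta)\bigr).
\]
\end{thm}

\begin{proof}
Consider the Verma modules $M_\lambda$ over $\gl_{n+m}$ with $\lambda_i-\lambda_j\notin\Z$ for $i\ne j$. Their annihilators have zero intersection, and each of them is a direct sum of Verma modules over $\gln\oplus\glm$. So it suffices to check the assertions on the $(\gln\oplus\glm)$-singular vectors of a given weight. We identify this space with $\V$ in such a way that the two sides act as $\T_m(u,y)$ and $\T_n(y,u)$. Theorem \ref{main} then gives all the assertions.

\emph{Step 1.} Let $M'$, $M''$ be the Verma modules over $\gln$, $\glm$ whose highest weights are the two parts of $\lambda$. Put $U=(\C^n)^*$ and $V=\C^m$. The module $M_\lambda$ is irreducible, so it is isomorphic to the graded coinduced module $S(U\otimes V)\otimes M'\otimes M''$. Here $\gln\oplus\glm$ acts naturally, and $\mathsf B_{ij}=\partial/\partial\mathsf X_{ji}$, where $\mathsf X$ is the $m\times n$ matrix of generators of $S(U\otimes V)$. If $\mathsf D''$ denotes the action on $M''$, then
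\[
\mathsf D=\mathsf D''+\mathsf X\mathsf B,\qquad \mathsf C=\mathsf X\mathsf A-\mathsf D''\mathsf X .
\]
The second formula holds because both sides raise the degree by one and have the same commutators with the entries of $\mathsf B$. It follows that
\[
\mathsf T(v)^t=(v+\mathsf D'')\bigl(1+\mathsf X(v+\mathsf A)^{-1}\mathsf B\bigr).
\]

The component of degree $k$ is the space of diagonal $S_k$-invariants in
\begin{equation}\label{tensor}
(M'\otimes U^{\otimes k})\otimes(M''\otimes V^{\otimes k}).
\end{equation}
Let $P$ and $P'$ denote transpositions of copies of $V$ and of $U$, and let $\Omega=\sum e_{ij}\otimes e_{ji}$ for either Lie algebra. Give the index $0$ to the copy of $V$ in which the matrix $\mathsf T$ acts. Put
\[
\mathsf y_l=\Omega_{l,M'}+\sum_{r\ne l}P'_{rl},\qquad
\mathsf z_l=\Omega_{l,M'}+\sum_{r<l}P'_{rl},\qquad
\mathsf x_l=\Omega_{l,M''}+\sum_{r<l}P_{rl}.
\]
The factorization above becomes $\mathsf T(v)=\mathsf F(v)(v+\Omega_{0,M''})$, where
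\begin{equation}\label{F}
\mathsf F(v)=1+\sum_{l=1}^k\frac{P_{0l}}{v-\mathsf y_l}=\Bigl(1+\frac{P_{0k}}{v-\mathsf z_k}\Bigr)\cdots\Bigl(1+\frac{P_{01}}{v-\mathsf z_1}\Bigr).
\end{equation}
The second equality holds on invariants, by induction on $k$. Indeed, $\mathsf y'_l=\mathsf y_l-P'_{lk}$ commutes with $\mathsf z_k=\mathsf y_k$, and $P_{0k}P_{0l}=P_{0l}P'_{lk}$ on invariants. So the $l$-th cross term is
\[
P_{0l}(v-\mathsf y'_l)^{-1}P'_{lk}(v-\mathsf y_l)^{-1}=P_{0l}\bigl((v-\mathsf y_l)^{-1}-(v-\mathsf y'_l)^{-1}\bigr).
\]

\emph{Step 2.} In the rational case $R_i(t)=1+t\,\mathsf s_i$, where
\[
(\mathsf s_if)(x)=\frac{(x_{i,i+1}+1)f(s_ix)-f(x)}{x_{i,i+1}}.
\]
The operators $\mathsf s_i$ and $x_i$ make $F(\mu,b)$ an irreducible module over the degenerate affine Hecke algebra. It is the standard module induced from the character given by the delta function of $x^0$. By \cite{AS}, the space of singular vectors of a given weight in $M''\otimes V^{\otimes k}$ is a standard module, with generators $P_{i,i+1}$ and $\mathsf x_i$. The eigenvalue of $\Omega$ on the summand of highest weight $\nu+e_j$ in $M_\nu\otimes V$ is $\nu_j+1-j$. So the singular vectors of weight $(\lambda_{n+j}+b_j)_j$ form $F(\mu,b)$, with
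\[
\mu_j=\eta'+\lambda_{n+j}+b_j-j+\tfrac12,\qquad P_{i,i+1}=\mathsf s_i,\qquad \mathsf x_i+\eta'=x_i .
\]
In the same way, the singular vectors of weight $(\lambda_i-a_{n+1-i})_i$ in $M'\otimes U^{\otimes k}$ form $F(\zeta,a)$, with
\[
\zeta_i=\eta-\lambda_{n+1-i}+a_i-i+\tfrac12,\qquad \mathsf z_i+\eta=z_i .
\]
These parameters are admissible. Diagonal invariance in \eqref{tensor} means $P'_{i,i+1}\psi=P_{i,i+1}\psi$, which is exactly \eqref{E}. So our space of singular vectors is $\V$, and $c(u-\eta-\frac12)$ acts on it by $\prod_i(u-\zeta_i)$.

\emph{Step 3.} We show that $\mathsf Z(w)$ acts as $Z(w)$. Identify $F(\mu,b+\one)$ with a space of singular vectors in $M''\otimes V^{\otimes(k+m)}$, now with $x_i=\mathsf x_i+\eta'-1$. Omit from $\iota$ and $\iota^*$ the factors that contain $w$. By \eqref{iota}, the resulting maps are skew-symmetric in the first and in the last $m$ places, respectively. They intertwine $\mathsf s_i$ and $x_i$ in the other places in the same way as insertion of $\epsilon$ and contraction with $\epsilon^*$. By Schur's lemma they are multiples of these operations.

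In $\iota(w)$, apply the factors $w_l+x_l+\xi+l$ to $\epsilon$ in the order $l=m,\dots,1$. Each sum $\sum_{r<l}P_{rl}$ then acts as $1-l$, and we obtain
\[
(v_1+\Omega_{1,M''})\cdots(v_m+\Omega_{m,M''})\,\epsilon .
\]
In the same way, the factors of $\iota^*(w)$ give $\epsilon^*\mathsf K_m(v_m)\cdots\mathsf K_1(v_1)$. By \eqref{F}, $L(w)$ is $\mathsf F_1(v_1)\cdots\mathsf F_m(v_m)$ followed by the permutation that moves the $m$ auxiliary copies of $V$ to the end. Since $\mathsf F_r$ commutes with $\Omega_{l,M''}$ for $r\ne l$, the operator $Z(w)$ is a constant multiple of \eqref{Zuniv}. The constant is $1$: for $w=\str{u,m}$ both have leading term $m!\,u^{2m}$, by Lemma \ref{qdet}.

Thus $\mathbf T_{n,m}$ acts on $\V$ as $\T_m(u,y)$. Twisting by $\vartheta$ exchanges the two factors in \eqref{tensor}, so $\vartheta(\mathbf T_{m,n}(y,u;\eta',\eta))$ acts as $\T_n(y,u)$.
\end{proof}

\section{Degeneration to the duality of the Yangian Bethe algebras}\label{Sec6}

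Write $v^{\underline p}=v(v-1)\cdots(v-p+1)$ and $v^{\overline p}=v(v+1)\cdots(v+p-1)$. Let $B_p(v)$ be the image in $\Unm$ of the sum of the principal $p\times p$ quantum minors of $Y(\glm)$. Equivalently,
\[
\epsilon^*\,\mathsf T_1(v)\mathsf T_2(v-1)\cdots\mathsf T_p(v-p+1)\,\epsilon=p!\,q!\ v^{\underline p}B_p(v).
\]
The operators of \cite{FRU} are
\[
\overline D_m=c(v)\,v^{\underline m}\sum_{p=0}^m(-1)^pB_p(v)\,\tau^{q}
\]
and $\overline D_n$, which is obtained from it by exchanging $n$ and $m$ and applying $\vartheta$. Put
\[
\mathbf P_{n,m}(v,v')=c(v)\sum_{p=0}^m(-1)^p\,v^{\underline p}\,(v+v'+1)^{\overline q}\,B_p(v).
\]

\begin{prop}\label{limit}
On the singular weight spaces used in the proof of Theorem \ref{main2},
\[
\lim_{r\to\infty}\,(2r)^{-n-m}\,\mathbf T_{n,m}(r+\tfrac12+v,\ r+\tfrac12+v';\ r,r)=\mathbf P_{n,m}(v,v').
\]
Consequently, $\mathbf P_{n,m}(v,v')=\vartheta(\mathbf P_{m,n}(v',v))$ in $\Unm[v,v']$.
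\end{prop}

\begin{proof}
Here $\xi=-2r$. In \eqref{Zuniv} the first string gives the arguments $v,\dots,v-p+1$, at which $\mathsf K\sim-2r$. The second gives arguments $-2r+O(1)$, at which $\mathsf K\sim-4r$ and $\mathsf T\sim-2r$. So the leading terms of the factors in \eqref{T} are
\begin{gather*}
t_p\sim(-2r)^m(-4r)^q\,p!\,q!\,v^{\underline p}B_p(v),\qquad d_p\sim(-1)^p(2r)^m\,p!\,q!,\\
[\xi-u\pm y]_p\,[\xi+u\pm y]_q\sim(-2r)^m(-4r)^p\,(v+v'+1)^{\overline q},\\
[2\xi]_m\sim(-4r)^m,\qquad \prod_i[u\pm\zeta_i]\sim(2r)^nc(v).
\end{gather*}
Combining them gives the limit. The second statement follows from Theorem \ref{main2}, since equalities of $(\gln\oplus\glm)$-invariant elements can be checked on these spaces.
\end{proof}

Let $g(v)\ne0$ satisfy $(v-m+1)(\tau-1)g=(v'+m)g$. Then
\[
\tau^qg=\frac{(v+v'+1)^{\overline q}}{(v-m+1)^{\overline q}}\,g,\qquad\text{so}\qquad \overline D_m\cdot g=\mathbf P_{n,m}(v,v')\,g .
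\]
These values, for all $v'$, determine a difference operator. Write
\[
\mathbf P_{n,m}(v,v')=\sum_{i,j}A_{ij}(v+n)^i(v'+m)^j.
\]
Proposition \ref{limit} now gives
\begin{align*}
\overline D_m&=\sum_{i,j}A_{ij}\,(v+n)^i\bigl((v-m+1)(\tau-1)\bigr)^j,\\
\overline D_n&=\sum_{i,j}A_{ij}\,(v+m)^j\bigl((v-n+1)(\tau-1)\bigr)^i .
\end{align*}
Thus \eqref{FRU} takes $\overline D_n$ to $\overline D_m$, which is \cite[Theorem 3.2]{FRU}.

\end{document}
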